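\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\T}{\bar{\mathsf{T}}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\begin{center}
\textbf{\Large Complete spectrum of antiperiodic higher spin XXX chains\\[3pt]
from domain wall states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{itemize}
\item[] \textbf{Abstract}\,\,\,The eigenvalues and eigenstates of the antiperiodic
transfer matrix of the inhomogeneous XXX chain with arbitrary spins were
characterized by Niccoli \cite{N13} through Sklyanin's separation of variables
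(SOV). We give an elementary proof of his theorem, including the simplicity of the
spectrum and the explicit left and right eigenstates. A product of three
$2\times2$ matrices shows that product states with one domain wall satisfy
Baxter's three-term relation. The commutativity of the transfer matrices carries
this relation to all the SOV states, and it is the only consequence of the
Yang-Baxter equation that the proof uses. No auxiliary operator is diagonalized,
and neither the quantum determinant nor fusion is needed.
\end{itemize}

\tableofcontents

\section{Introduction}

We consider the XXX chain with an arbitrary spin at each site and with the
antiperiodic transfer matrix $\T(\la)=\B(\la)+\C(\la)$, the sum of the
off-diagonal entries of the monodromy matrix. The main theorem of \cite{N13},
Theorem 4.1 there, states that its spectrum is simple, that its eigenvalues are the
polynomial solutions of a system of tridiagonal determinant equations, and that
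its eigenstates have factorized coordinates in explicit bases. The difficulty lies
in finding the action of $\T(\la)$ on these bases, and two ways of doing so are
known.

The first is Sklyanin's \cite{Sk90,Sk92}, followed in \cite{N13} and, for the XXZ
chain, in \cite{NT15}.\footnote{In the representation theory of Yangians the same
bases appear as Gelfand-Tsetlin bases \cite{NazT98,Mol,Bel26}. See \cite{Nie26} for
a recent use of Sklyanin's method with a non-diagonalizable twist.} One
diagonalizes the entry $\mathsf{D}(\la)$ of the monodromy matrix, shows by the
exchange relations that $\B$ and $\C$ shift its zeros, and finds the coefficients
of the shifts from the quantum determinant or from further exchange relations. The
second is due to Maillet and Niccoli \cite{MN18,MN21}, see also \cite{RV19}. There
the basis is generated by the transfer matrices themselves. The relations that
close their action come from the fusion procedure \cite{KRS81} and the central zeros
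of the fused transfer matrices. The identification with Sklyanin's basis is then a
further step.

Here both constructions are replaced by a computation on product states. Put the
spins before site $n$ in their lowest state and those after it in their highest
state. All the Lax matrices but one become triangular, and the tridiagonal matrix
of site $n$ can be read off at once (Lemma \ref{lem:wall}). As the wall moves
through the chain, these states form a single path from the highest to the lowest
state. Commutativity spreads the relation from this path to all the SOV labels, and
a count of lowered spins from the two ends of the path identifies the resulting
vectors with those of \cite{N13} (Proposition \ref{prop:right}). One interpolation
then gives the left states, the SOV measure and completeness together (Proposition
\ref{prop:left}).

Several ingredients are borrowed. Generating the states with the transfer matrices
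is the idea of \cite{MN18,MN21}, which are the closest earlier works.\footnote{The
operators $P_{n,k}$ below are proportional to fused transfer matrices of
\cite{MN21}. We use only the recursion that defines them.} The use of Lagrange
interpolation, and the final passage from the three-term relations to the spectrum,
are as in \cite{Sk90,N13}. That transfer matrices create sharp domain walls is
implicit in the solution of the quantum inverse problem, see \cite{MT00} and
Section 6 of \cite{N13}. What appears to be new is the derivation of the whole SOV
representation from the walls, that is, the proof of Proposition \ref{prop:right}.

Two points in the printed statement of \cite{N13} need correction: a parity
restriction on the eigenvalues, and the condition on the inhomogeneities when
integer and half-odd spins are mixed. We prove the theorem for all the parameters
for which its states are defined, and explain both points in Section
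\ref{sec:statement}.

\section{Antiperiodic chains with arbitrary spins}

\subsection{Representations and transfer matrix}

Fix positive integers $2s_1,\dots,2s_\N$ and complex numbers
$\eta,\eta_1,\dots,\eta_\N$, and attach to site $n$ the string of points
\begin{equation}
\eta_n^{(k)}=\eta_n-\eta/2+(s_n-k)\eta,\qquad 0\le k\le 2s_n .
\end{equation}
Our only assumption is that
\begin{equation}\label{hyp}
\text{the points }\eta_n^{(k)},\quad 1\le n\le\N,\ \ 0\le k\le 2s_n,\quad
\text{are pairwise distinct.}
\end{equation}
With the signs of \cite{N13}, put
\begin{equation}
a(\la)=-\prod_{n=1}^{\N}\bigl(\la-\eta_n^{(2s_n)}\bigr),\qquad
d(\la)=\prod_{n=1}^{\N}\bigl(\la-\eta_n^{(0)}\bigr),
\end{equation}
and write $a_{n,k}=a(\eta_n^{(k)})$, $d_{n,k}=d(\eta_n^{(k)})$. By \eqref{hyp},
$a_{n,k}$ vanishes only for $k=2s_n$, and $d_{n,k}$ only for $k=0$. Throughout, a
term containing a state whose label is out of range is understood to be zero.

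Site $n$ carries the spin-$s_n$ representation of $sl(2)$. We use the basis
$u_0,\dots,u_{2s_n}$ in which\footnote{This is a rescaling of the orthonormal basis
of \cite{N13}, with the same highest vector $u_0$.}
\begin{equation}
S_n^zu_k=(s_n-k)u_k,\qquad S_n^-u_k=(k-2s_n)u_{k+1},\qquad S_n^+u_k=-k\,u_{k-1}.
\end{equation}
The space of states $\mathcal{R}$ is the tensor product of these representations.
Let $|\Omega\rangle=u_0\otimes\cdots\otimes u_0$, and let $\langle\Omega|$ be the
covector that takes the coefficient of $|\Omega\rangle$. The Lax, monodromy and
transfer matrices are
\begin{gather}
\mathsf{L}_n(\la)=\la-\eta_n+\eta E,\qquad
E=\begin{pmatrix}\frac12+S_n^z&S_n^-\\ S_n^+&\frac12-S_n^z\end{pmatrix},\\
\mathsf{M}(\la)=\mathsf{L}_\N(\la)\cdots\mathsf{L}_1(\la)=
\begin{pmatrix}\mathsf{A}(\la)&\B(\la)\\ \C(\la)&\mathsf{D}(\la)\end{pmatrix},
\qquad \T(\la)=\B(\la)+\C(\la).
\end{gather}
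We call $k_1+\dots+k_\N$ the \emph{level} of $u_{k_1}\otimes\cdots\otimes u_{k_\N}$.
Three standard facts will be used.

\begin{itemize}
\item[(a)] $\B(\la)$ and $\C(\la)$ are polynomials of degree at most $\N-1$, since
the leading term of $\mathsf{M}(\la)$ is $\la^\N$ times the identity.

\item[(b)] $\B(\la)$ raises the level by one and $\C(\la)$ lowers it by one, since
the entry $(i,j)$ of each Lax matrix changes the level by $j-i$.

\item[(c)] $[\T(\la),\T(\mu)]=0$ for all $\la,\mu$.\footnote{We recall the usual
proof \cite{Fad96}. Let $P$ exchange two auxiliary spaces $0,0'$, and let
$R=\la-\mu+\eta P$. The $sl(2)$ relations read $[E_0,E_{0'}]=P(E_0-E_{0'})$, which
gives $R\,X_0(\la)X_{0'}(\mu)=X_{0'}(\mu)X_0(\la)R$ for $X=\mathsf{L}_n$. This
identity also holds for $X=\sigma^x$, and it passes to products of matrices whose
entries commute with each other. So it holds for $X=\sigma^x\mathsf{M}$. For
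generic $\la-\mu$, multiply by $R^{-1}$ and take the trace over $0,0'$. Both sides
of the result are polynomials, so it holds for all $\la,\mu$.}
\end{itemize}

\subsection{Domain wall states}

For $1\le n\le\N$ and $0\le k\le 2s_n$, define
\begin{equation}
w_{n,k}=u_{2s_1}\otimes\cdots\otimes u_{2s_{n-1}}\otimes u_k\otimes u_0
\otimes\cdots\otimes u_0 .
\end{equation}
These states form a path from the highest state to the lowest one, because
\begin{equation}\label{path}
w_{1,0}=|\Omega\rangle,\qquad w_{n,2s_n}=w_{n+1,0}\quad(n<\N).
\end{equation}

\begin{lemma}\label{lem:wall}
The domain wall states satisfy
\begin{equation}\label{wall}
\T(\eta_n^{(k)})\,w_{n,k}=a_{n,k}\,w_{n,k+1}+d_{n,k}\,w_{n,k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Applying each entry of a Lax matrix to $u_j$ gives
\begin{equation}
\mathsf{L}_m(\la)u_j=\begin{pmatrix}
(\la-\eta_m^{(2s_m-j)})\,u_j&-(\eta_m^{(j)}-\eta_m^{(2s_m)})\,u_{j+1}\\[2pt]
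(\eta_m^{(j)}-\eta_m^{(0)})\,u_{j-1}&(\la-\eta_m^{(j)})\,u_j
\end{pmatrix}.
\end{equation}
This matrix is upper triangular for $j=0$ and lower triangular for $j=2s_m$. Group
the sites $m>n$, $m=n$ and $m<n$. At $\la=\eta_n^{(k)}$ we find that
$\mathsf{M}(\la)w_{n,k}$ equals
\begin{equation}
\begin{pmatrix}\alpha_>&*\\0&\delta_>\end{pmatrix}
\begin{pmatrix}*&-(\la-\eta_n^{(2s_n)})\,u_{k+1}\\
(\la-\eta_n^{(0)})\,u_{k-1}&0\end{pmatrix}
\begin{pmatrix}\delta_<&0\\ *&\alpha_<\end{pmatrix}.
\end{equation}
Here $\alpha_\gtrless=\prod_{m\gtrless n}(\la-\eta_m^{(2s_m)})$ and
$\delta_\gtrless=\prod_{m\gtrless n}(\la-\eta_m^{(0)})$ multiply the unchanged
states of the corresponding sites. No starred entry contributes to the
off-diagonal entries of the product, which are therefore $a(\la)w_{n,k+1}$ and
$d(\la)w_{n,k-1}$.
\end{proof}

\section{SOV-representations from domain walls}

Let $\Lambda=\prod_n\{0,\dots,2s_n\}$, a set of $\dim\mathcal{R}$ elements, and let
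$\be_n$ be the $n$-th unit vector. For $\bh\in\Lambda$ put $|\bh|=\sum_nh_n$ and
\begin{equation}
V(\bh)=\prod_{m<n}\bigl(\eta_n^{(h_n)}-\eta_m^{(h_m)}\bigr)\neq0 .
\end{equation}
With $\nu^2=V(\mathbf{0})$, the SOV states of \cite{N13} are
\begin{equation}\label{states}
|\bh\rangle=\frac1\nu\prod_{n=1}^{\N}\prod_{k=0}^{h_n-1}
\frac{\B(\eta_n^{(k)})}{a_{n,k}}\,|\Omega\rangle,\qquad
\langle\bh|=\frac1\nu\,\langle\Omega|\prod_{n=1}^{\N}\prod_{k=0}^{h_n-1}
\frac{\C(\eta_n^{(k)})}{d_{n,k+1}} .
\end{equation}
The order of the factors is irrelevant: $[\B(\la),\B(\mu)]=0$ and
$[\C(\la),\C(\mu)]=0$ are the parts of (c) that change the level by $\pm2$.

\subsection{Right states}

\begin{proposition}\label{prop:right}
For all $\bh\in\Lambda$ and all $n$,
\begin{equation}\label{right}
\B(\eta_n^{(h_n)})|\bh\rangle=a_{n,h_n}|\bh+\be_n\rangle,\qquad
\C(\eta_n^{(h_n)})|\bh\rangle=d_{n,h_n}|\bh-\be_n\rangle .
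\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal{T}$ be the commutative unital algebra generated by the $\T(\la)$.
Solving \eqref{wall} successively for $w_{n,1},w_{n,2},\dots$ gives
\begin{equation}
w_{n,k}=P_{n,k}\,w_{n,0},\qquad P_{n,0}=1,
\end{equation}
where $P_{n,k}\in\mathcal{T}$ has degree at most $k$ in the transfer matrices.
Solving it in the opposite direction gives $w_{n,0}\in\mathcal{T}w_{n,2s_n}$. By
\eqref{path} we can thus go back along the whole path, and
$|\Omega\rangle=G_nw_{n,0}$ for some $G_n\in\mathcal{T}$. Define
$v_\bh=\prod_mP_{m,h_m}|\Omega\rangle$. By commutativity, for each $n$,
\begin{equation}
v_\bh=\Bigl(G_n\prod_{m\neq n}P_{m,h_m}\Bigr)\,w_{n,h_n}.
\end{equation}
The operator in parentheses commutes with $\T(\la)$ and does not depend on $h_n$.
Applying it to \eqref{wall} gives
\begin{equation}\label{baxter}
\T(\eta_n^{(h_n)})\,v_\bh=a_{n,h_n}v_{\bh+\be_n}+d_{n,h_n}v_{\bh-\be_n}.
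\end{equation}

We claim that $v_\bh$ is homogeneous of level $|\bh|$. By (b) and the degrees of the
$P_{m,h_m}$, it has no component of level above $|\bh|$. Lower levels are excluded
by descending induction on $|\bh|$. For $\bh=(2s_1,\dots,2s_\N)$, \eqref{path} gives
$v_\bh=w_{\N,2s_\N}$, which has level $|\bh|$. For any other $\bh$, choose $n$ with
$h_n<2s_n$. Then \eqref{baxter} at $\bh+\be_n$ reads
\begin{equation}
d_{n,h_n+1}\,v_\bh=\T(\eta_n^{(h_n+1)})\,v_{\bh+\be_n}-a_{n,h_n+1}\,v_{\bh+2\be_n}.
\end{equation}
By induction the right side has no component of level below $|\bh|$. As
$d_{n,h_n+1}\neq0$, the claim follows.

The components of \eqref{baxter} of levels $|\bh|+1$ and $|\bh|-1$ are now the two
relations \eqref{right} for the vectors $v_\bh$. The first of them, with
$v_{\mathbf 0}=|\Omega\rangle$, shows that $v_\bh=\nu|\bh\rangle$.
\end{proof}

\subsection{Left states and decomposition of the identity}

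\begin{proposition}\label{prop:left}
The families \eqref{states} are bases of $\mathcal{R}$ and of its dual, with
\begin{equation}\label{dual}
\langle\bh|\bk\rangle=\frac{\delta_{\bh,\bk}}{V(\bh)},\qquad
\mathbb{I}=\sum_{\bh\in\Lambda}V(\bh)\,|\bh\rangle\langle\bh| .
\end{equation}
Moreover,
\begin{equation}\label{left}
\langle\bh|\T(\eta_n^{(h_n)})=d_{n,h_n+1}\langle\bh+\be_n|
+a_{n,h_n-1}\langle\bh-\be_n| .
\end{equation}
\end{proposition}

\begin{proof}
The first formula in \eqref{dual} holds for $\bh=\mathbf0$ by (b). Suppose that it
holds for some $\bh$ and all $\bk$. By (a), \eqref{right} and Lagrange
interpolation,
\begin{equation}
\C(\la)|\bk\rangle=\sum_{m=1}^{\N}\ell_m(\la)\,d_{m,k_m}|\bk-\be_m\rangle,\qquad
\ell_m(\la)=\prod_{b\neq m}\frac{\la-\eta_b^{(k_b)}}{\eta_m^{(k_m)}-\eta_b^{(k_b)}} .
\end{equation}
Pair this with $\langle\bh|$ at $\la=\eta_n^{(h_n)}$. The $m$-th term can contribute
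only if $\bk=\bh+\be_m$. In that case $\ell_m(\la)=0$ for $m\neq n$, because then
$k_n=h_n$, while $\ell_m(\la)=V(\bh)/V(\bk)$ for $m=n$. The same argument applies to
$\B$, with $\bk=\bh-\be_m$. Hence
\begin{equation}\label{elements}
\langle\bh|\C(\eta_n^{(h_n)})|\bk\rangle=d_{n,k_n}\frac{\delta_{\bh+\be_n,\bk}}{V(\bk)},
\qquad
\langle\bh|\B(\eta_n^{(h_n)})|\bk\rangle=a_{n,k_n}\frac{\delta_{\bh-\be_n,\bk}}{V(\bk)} .
\end{equation}
For $h_n<2s_n$, the first of these identities and the definition \eqref{states}
give the pairing formula for $\bh+\be_n$. By induction it holds for all $\bh$. Both
families are therefore linearly independent, and they are bases since they have
$\dim\mathcal{R}$ members. The decomposition of the identity follows, and the sum
of the two identities \eqref{elements} gives \eqref{left}.
\end{proof}

\section{Characterization of the $\T$-spectrum}

\subsection{Eigenvalues and eigenstates}

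Let $\Sigma_{\T}$ be the set of functions $t(\la)$ for which some nonzero vector $v$
satisfies $\T(\la)v=t(\la)v$ for all $\la$. As in \cite{N13}, the spectrum is called
simple if each such $t$ determines $v$ up to a scalar. For a polynomial $t$, let
$D_n$ be the tridiagonal matrix with rows and columns $0,\dots,2s_n$ and entries
\begin{equation}
(D_n)_{k,k}=t(\eta_n^{(k)}),\qquad (D_n)_{k,k+1}=-a_{n,k},\qquad
(D_n)_{k,k-1}=-d_{n,k}.
\end{equation}

\begin{theorem}[Niccoli]\label{thm}
Assume \eqref{hyp}. The spectrum of $\T(\la)$ is simple, and $\Sigma_{\T}$ is the set
of polynomials $t(\la)$ of degree at most $\N-1$ such that
\begin{equation}\label{system}
\det D_n=0,\qquad n=1,\dots,\N .
\end{equation}
For $t\in\Sigma_{\T}$ the eigenstates are, up to normalization, as follows.
\begin{itemize}
\item[\textsf{I)}] The right eigenstate is
\begin{equation}
|t\rangle=\sum_{\bh\in\Lambda}V(\bh)\prod_{n=1}^{\N}Q_t(\eta_n^{(h_n)})\,|\bh\rangle,
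\end{equation}
where $Q_t(\eta_n^{(0)})=1$ and, for $0\le k<2s_n$,
\begin{equation}\label{Q}
d_{n,k+1}\,Q_t(\eta_n^{(k+1)})=t(\eta_n^{(k)})\,Q_t(\eta_n^{(k)})
-a_{n,k-1}\,Q_t(\eta_n^{(k-1)}).
\end{equation}
\item[\textsf{II)}] The left eigenstate is
\begin{equation}
\langle t|=\sum_{\bh\in\Lambda}V(\bh)\prod_{n=1}^{\N}\bar Q_t(\eta_n^{(h_n)})\,\langle\bh|,
\end{equation}
where $\bar Q_t(\eta_n^{(0)})=1$ and, for $0\le k<2s_n$,
\begin{equation}\label{Qbar}
a_{n,k}\,\bar Q_t(\eta_n^{(k+1)})=t(\eta_n^{(k)})\,\bar Q_t(\eta_n^{(k)})
-d_{n,k}\,\bar Q_t(\eta_n^{(k-1)}).
\end{equation}
\end{itemize}
In \eqref{Q} and \eqref{Qbar} the last term is absent for $k=0$.
\end{theorem}

\begin{proof}
By (a), every eigenvalue is a polynomial of degree at most $\N-1$. Let $t$ be any
polynomial with this degree bound. For a covector $\langle\psi|$, put
$\Psi(\bh)=\langle\psi|\bh\rangle$. The polynomial
$\langle\psi|\,t(\la)-\T(\la)\,|\bh\rangle$ is zero if and only if it vanishes at
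the $\N$ points $\eta_n^{(h_n)}$. By \eqref{right}, its value at the $n$-th point is
$(D_n\Psi)(\bh)$, where $D_n$ acts on the variable $h_n$. Since the $|\bh\rangle$
form a basis, the map $\langle\psi|\mapsto\Psi$ identifies the left eigenspace of
$t$ with
\begin{equation}
\ker D_1\otimes\cdots\otimes\ker D_\N .
\end{equation}
In the same way, by \eqref{left}, the coordinates $\langle\bh|v\rangle$ identify the
right eigenspace with the tensor product of the kernels of the transposed matrices.
These spaces are nonzero exactly when \eqref{system} holds.

The first $2s_n$ rows of $D_n$ and of its transpose are the recursions \eqref{Qbar}
and \eqref{Q}. They determine a null vector from its first entry. So, under
\eqref{system}, each kernel is a line, spanned by the values of $\bar Q_t$ or of
$Q_t$ on the $n$-th string. The eigenspaces are then lines too, and the
decomposition of the identity in \eqref{dual} gives \textsf{I)} and \textsf{II)}.
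\end{proof}

\subsection{Comparison with the original statement}\label{sec:statement}

\paragraph{Parity.} In \cite{N13} the polynomials $t$ are also required to have the
parity of $\N-1$. This restriction has to be dropped, as it is in
\cite{NT15,MN21}. For $\N=2$ and $s_1=s_2=1/2$, the system \eqref{system} reads
\begin{equation}
t(\eta_n)\,t(\eta_n-\eta)=\eta^2\bigl((\eta_1-\eta_2)^2-\eta^2\bigr),\qquad n=1,2 .
\end{equation}
It has two nonzero constant solutions. They are eigenvalues, and they are not odd.

\paragraph{Inhomogeneities.} The condition printed in \cite{N13} is
$\eta_m\neq\eta_n \bmod \eta$ for $m\neq n$, with $\eta\neq0$ understood. It implies
\eqref{hyp} when all the differences $s_m-s_n$ are integers. In general,
\eqref{hyp}, whose trigonometric form is the condition of \cite{NT15}, is exactly
what is needed for the states \eqref{states} to be defined. Indeed, if two strings
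meet, then $\eta_m^{(0)}=\eta_n^{(k)}$ for some $m\neq n$ and $0\le k\le2s_n$. This
gives $\nu=0$ if $k=0$, and a vanishing denominator $d_{n,k}$ if $k>0$.

For mixed spins the printed condition is too weak even for the eigenvalues. Take
$\N=2$, $\eta=1$, $(s_1,s_2)=(1/2,1)$ and $(\eta_1,\eta_2)=(0,-1/2)$. Then
$\det D_1=t(0)t(-1)+2$ and $\det D_2=t(-2)\det D_1$, so \eqref{system} has
infinitely many solutions of degree at most one, while $\Sigma_{\T}$ is finite.

\section{Conclusion and outlook}

The spectral theorem of \cite{N13}, with its explicit bases and its SOV measure,
follows from the three-term relation on the domain walls and from the facts (a),
(b) and (c). The operators $\mathsf{A}(\la)$ and $\mathsf{D}(\la)$ play no part.
Completeness comes from the same computation that gives the measure, so no
deformation to generic parameters is involved.

The formulae \eqref{right} and \eqref{dual} are also the starting point of the
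scalar product and form factor computations of \cite{N13}. The form factors need
the solution of the quantum inverse problem in addition, and we have not revisited
them. Since the proof depends only on the triangularity of the Lax matrix on
extremal vectors, on commutativity and on interpolation, we expect it to adapt to
the antiperiodic XXZ chains of \cite{NT15}.

\begin{small}
\begin{thebibliography}{99}

\bibitem{N13} G.~Niccoli, \emph{Form factors and complete spectrum of XXX
antiperiodic higher spin chains by quantum separation of variables},
J. Math. Phys. \textbf{54} (2013) 053516, arXiv:1206.2418.

\bibitem{Sk90} E.~K.~Sklyanin, \emph{Functional Bethe ansatz}, in Integrable and
Superintegrable Systems (B.~A.~Kupershmidt, ed.), World Scientific, 1990, 8--33.

\bibitem{Sk92} E.~K.~Sklyanin, \emph{Quantum inverse scattering method. Selected
topics}, arXiv:hep-th/9211111.

\bibitem{NT15} G.~Niccoli and V.~Terras, \emph{Antiperiodic XXZ chains with
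arbitrary spins: complete eigenstate construction by functional equations in
separation of variables}, Lett. Math. Phys. \textbf{105} (2015) 989,
arXiv:1411.6488.

\bibitem{NazT98} M.~Nazarov and V.~Tarasov, \emph{Representations of Yangians with
Gelfand-Zetlin bases}, J. Reine Angew. Math. \textbf{496} (1998) 181,
arXiv:q-alg/9502008.

\bibitem{Mol} A.~I.~Molev, \emph{Gelfand-Tsetlin bases for classical Lie algebras},
arXiv:math/0211289.

\bibitem{Bel26} M.~Belov, \emph{Yangian for $\mathfrak{gl}_2$ and Gelfand-Tsetlin
basis for $\mathfrak{gl}_n$}, arXiv:2610.14273.

\bibitem{Nie26} J.~M.~Nieto Garc\'ia, \emph{Separation of variables for
non-diagonalisable models: XXX with twisted boundary conditions}, arXiv:2609.16146.

\bibitem{MN18} J.~M.~Maillet and G.~Niccoli, \emph{On quantum separation of
variables}, J. Math. Phys. \textbf{59} (2018) 091417, arXiv:1807.11572.

\bibitem{MN21} J.~M.~Maillet and G.~Niccoli, \emph{On quantum separation of
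variables beyond fundamental representations}, SciPost Phys. \textbf{10} (2021) 026,
arXiv:1903.06618.

\bibitem{RV19} P.~Ryan and D.~Volin, \emph{Separated variables and wave functions
for rational $\mathfrak{gl}(N)$ spin chains in the companion twist frame},
arXiv:1810.10996.

\bibitem{KRS81} P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin,
\emph{Yang-Baxter equation and representation theory: I}, Lett. Math. Phys.
\textbf{5} (1981) 393.

\bibitem{MT00} J.~M.~Maillet and V.~Terras, \emph{On the quantum inverse scattering
problem}, Nucl. Phys. B \textbf{575} (2000) 627.

\bibitem{Fad96} L.~D.~Faddeev, \emph{How algebraic Bethe ansatz works for integrable
model}, arXiv:hep-th/9605187.

\end{thebibliography}
\end{small}

\end{document}
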